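\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Abn}{\mathrm{Abn}^{min}}
\DeclareMathOperator{\Fall}{Fall}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{Infinite Slopes and the Minimizing Sard Conjecture in Goh-Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Rifford's theorem that the Minimizing Sard Conjecture holds when the minimizers reaching almost every point have Goh-rank at most one. A single penalization shows that the distance has a one-sided partial derivative equal to $-\infty$ at the end-point of any strictly abnormal minimizer of this kind. For a continuous function, this can only happen on a null set.
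\end{abstract}

\section{Introduction}\label{SECIntro}

Let $M$ be a smooth connected manifold of dimension $n\geq 3$, let $\Delta$ be a smooth totally nonholonomic distribution of rank $m<n$ on $M$, and let $g$ be a smooth metric on $\Delta$. A path $\gamma:[0,1]\to M$ of class $W^{1,2}$ is \emph{horizontal} if it is tangent to $\Delta$ at almost every time. The sub-Riemannian distance $d_{SR}(x,y)$ is the infimum of the $g$-lengths of the horizontal paths from $x$ to $y$, and the paths which attain it are called \emph{minimizing}. This distance is finite and induces the topology of $M$ (Chow--Rashevsky). Throughout the paper, $(M,d_{SR})$ is complete. Our references for the basic theory are \cite{abb,riffordbook}.

A horizontal path is \emph{singular} if it is a critical point of the end-point mapping, or equivalently if it has a nonzero abnormal lift $\psi:[0,1]\to\Delta^\perp\subset T^*M$ (see Section~\ref{SECExtremals}). The end-points of the singular minimizing paths issued from $x$ form a closed set $\Abn(x)$, whose size is the subject of the following problem, stated in \cite{rt05}.

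\medskip
\noindent{\bf Minimizing Sard Conjecture.} The set $\Abn(x)$ is Lebesgue negligible, whatever the point $x\in M$.
\medskip

To our knowledge the conjecture is open. Its analogue for all singular paths, minimizing or not, was recently disproved by Lerario, Rizzi and Tiberio \cite{lrt}. Positive results include the following.
\begin{itemize}
\item[(i)] The set $\Abn(x)$ is always nowhere dense. This is due to Agrachev \cite{agrachev09}, building on work of Rifford and Tr\'elat \cite{rt05}.
\item[(ii)] The conjecture is true for medium-fat distributions \cite{as99,al09} and for generic structures of rank at least $3$ \cite{ag01,cjt06}.
\item[(iii)] It is true in Carnot groups of step at most $3$ \cite{lmopv} and for left-invariant structures of rank $2$ on metabelian Lie groups \cite{llnpr}.
\end{itemize}

We are concerned here with a criterion found by Rifford. An abnormal lift $\psi$ of $\gamma$ satisfies the \emph{Goh condition} if
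\begin{equation}\label{Goh}
\psi(t)\cdot[X,Y](\gamma(t))=0
\end{equation}
for all $t\in[0,1]$ and all smooth sections $X,Y$ of $\Delta$. Such lifts form a vector space, whose dimension is the \emph{Goh-rank} of $\gamma$.

\begin{theorem}[Rifford \cite{rifford23}]\label{THM}
Let $(\Delta,g)$ be a complete sub-Riemannian structure on $M$ and let $x\in M$. Suppose that, for almost every $y\in M$, each minimizing horizontal path from $x$ to $y$ has Goh-rank at most $1$. Then the closed set $\Abn(x)$ is Lebesgue negligible.
\end{theorem}

Rifford deduces from it the conjecture for distributions of co-rank $2$ and for generic distributions of rank at least $2$. Our purpose is to give a short proof of Theorem~\ref{THM}. The argument looks at one minimizer at a time and needs no information on the others, so it yields an unconditional statement, of which Theorem~\ref{THM} is an immediate consequence.

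\begin{theorem}\label{THM2}
Let $(\Delta,g)$ be a complete sub-Riemannian structure on $M$ and let $x\in M$. The end-points of the singular minimizing paths from $x$ of Goh-rank at most $1$ form a Lebesgue negligible set.
\end{theorem}

Here is the idea. By Sard's Theorem, we need only consider a minimizer $\gamma$ which is not normal. In a chart around its end-point $y$, some coordinate vector $e$ is annihilated by no nonzero Goh lift of $\gamma$. We claim that $f=\frac12 d_{SR}(x,\cdot)^2$ has derivative $-\infty$ at $y$ in one of the directions $\pm e$. If not, we can create local minima arbitrarily close to $y$ by adding to $f$ smooth functions whose slopes along $e$ stay bounded. The corresponding Lagrange multipliers blow up because $\gamma$ is not normal, and after normalization they converge to a Goh covector which annihilates $e$, a contradiction. We conclude by a classical theorem of Banach: one-sided derivatives are infinite only on a null set.

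Several of these ideas come from earlier work. Looking along lines transverse to the kernel of the Goh covector, localizing by a penalty on the control, and concluding by Fubini's Theorem and one-variable differentiation theory are all ideas of \cite{rifford23}. Multipliers are extracted from functions touching $f$ from below in \cite{rt05,agrachev09}, and abnormal covectors appear as limits of unbounded normal ones in \cite{trelat00}. Passing to the limit in the optimality conditions of penalized problems is the method of McShane \cite{mcshane} at first order, and is used by Arutyunov \cite{arutyunov} to bound indices at second order. Closer to our setting, Rizzi and Rovelli \cite{rr} use the second variation to bound the proximal subdifferentials of $f$ under an index condition. What we add is the pointwise claim above and the barriers which prove it.

Section~\ref{SECSlopes} deals with infinite derivatives of continuous functions, and Section~\ref{SECEndPoint} with the end-point mapping; both contain only classical material. Theorems~\ref{THM} and~\ref{THM2} are proved in Section~\ref{SECProof}, and Section~\ref{SECComments} contains two comments. For completeness, Appendix~\ref{SECAppendix} proves the classical fact that finite index implies the Goh condition. No result of \cite{rifford23} is used.

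\section{Infinite slopes of continuous functions}\label{SECSlopes}

Given a continuous function $F:\R^n\to\R$ and a unit vector $e\in\R^n$, we set
\[
\Fall(F,e):=\Bigl\{y\in\R^n \,\Big\vert\, \lim_{s\to0^+}\frac{F(y+se)-F(y)}{s}=-\infty\Bigr\}.
\]
In one variable, the next result goes back to Banach \cite{banach}. It is essential that the definition involves a limit and not a lower limit.

\begin{proposition}\label{PROPBanach}
The set $\Fall(F,e)$ is Lebesgue negligible.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PROPBanach}]
The set is Borel, since it equals
\[
\bigcap_{k\geq1}\bigcup_{l\geq1}\bigl\{y \,\vert\, F(y+se)\leq F(y)-ks \ \ \forall s\in[0,1/l]\bigr\}.
\]
By Fubini's Theorem we may therefore assume that $n=1$ and $e=1$. For each rational number $b$, let
\[
\mu_b(y):=\max_{[y,b]}F\quad(y<b),\qquad S_b:=\bigl\{y\in\Fall(F,1)\,\vert\, y<b,\ F(y)=\mu_b(y)\bigr\}.
\]
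The sets $S_b$ cover $\Fall(F,1)$. Only countably many points of $S_b$ are isolated from the right in $S_b$. At any other point of $S_b$, the function $\mu_b$ has no finite derivative, because it agrees with $F$ on $S_b$. Since $\mu_b$ is monotone, it has a finite derivative almost everywhere. Hence $S_b$ is negligible.
\end{proof}

\section{End-point mapping, extremals and Goh condition}\label{SECEndPoint}

From now on $x\in M$ is fixed and $f:=\frac12 d_{SR}(x,\cdot)^2$. This function is continuous.

\subsection{Controls}

We fix smooth sections $X^1,\ldots,X^N$ of $\Delta$ which span it at every point and satisfy
\[
|\xi|_g=\min\Bigl\{|c| \,\Big\vert\, c\in\R^N,\ \xi=\sum_i c_iX^i(y)\Bigr\}\qquad\forall y\in M,\ \forall\xi\in\Delta(y).
\]
(Take any surjective bundle map $A:M\times\R^N\to\Delta$ and apply $(AA^*)^{-1/2}A$ to the canonical basis.) Let $U:=L^2([0,1],\R^N)$. By completeness, for each $u\in U$ all the solutions of
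\begin{equation}\label{ODE}
\dot\gamma(t)=\sum_i u_i(t)X^i(\gamma(t))
\end{equation}
are defined on $[0,1]$. We write $\gamma^u$ for the solution starting at $x$, and we set
\[
E(u):=\gamma^u(1),\qquad C(u):=\tfrac12\|u\|_{L^2}^2 .
\]
We use two basic facts (see \cite[Chapters 3 and 8]{abb}).
\begin{itemize}
\item[(E1)] The end-point mapping $E:U\to M$ is smooth, and $E(u_k)\to E(u)$ whenever $u_k$ converges weakly to $u$.
\item[(E2)] We have $f(E(u))\leq C(u)$ for all $u\in U$. Every minimizing path from $x$ with constant speed equals $\gamma^u$ for some $u$ with $f(E(u))=C(u)$, and conversely this equality implies that $\gamma^u$ is minimizing.
\end{itemize}
A control $u$ is \emph{minimizing} if $f(E(u))=C(u)$, and \emph{singular} if $D_uE$ is not surjective.

These facts explain why $\Abn(x)$ is closed. Let the $u_k$ be singular and minimizing, with $E(u_k)\to y$. A subsequence converges weakly to some $u$, with $E(u)=y$ and $f(y)\leq C(u)\leq\lim C(u_k)=f(y)$. So the convergence is strong, and $u$ is minimizing and singular.

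\subsection{Abnormal lifts and normal controls}\label{SECExtremals}

Let $u\in U$ and $y=E(u)$. Denote by $P_t$ the diffeomorphism of $M$ which sends $\gamma(t)$ to $\gamma(1)$ for every solution $\gamma$ of \eqref{ODE}. Each $p\in T_y^*M$ gives a lift
\[
\psi^p(t):=p\cdot D_{\gamma^u(t)}P_t\in T^*_{\gamma^u(t)}M
\]
of $\gamma^u$ with $\psi^p(1)=p$. Let $h^i:T^*M\to\R$ be the function $h^i(\psi):=\psi\cdot X^i$, with Hamiltonian vector field $\vec h^i$. We have the standard formulas (see \cite[Chapter 8]{abb})
\begin{equation}\label{first}
\dot\psi^p=\sum_i u_i\,\vec h^i(\psi^p),\qquad
p\cdot D_uE(v)=\int_0^1\sum_i v_i(t)\,h^i(\psi^p(t))\,dt .
\end{equation}
The \emph{abnormal lifts} of $\gamma^u$ are the $\psi^p$ with values in $\Delta^\perp$, that is, those with $p\cdot D_uE=0$. On $\Delta^\perp$, the vector $\sum_i u_i\vec h^i$ depends only on the velocity $\sum_i u_iX^i$, and does so linearly. Hence abnormal lifts do not depend on the choice of the vector fields or of the control. For the same reason, reparametrizing a path with constant speed affects neither its being singular nor its Goh-rank.

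We call $u$ \emph{normal} if $p\cdot D_uE=\langle u,\cdot\rangle_{L^2}$ for some $p\in T_y^*M$.

\begin{proposition}\label{PROPSard}
The end-points of the controls which are both normal and singular form a Lebesgue negligible set.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PROPSard}]
Let $H:=\frac12\sum_i(h^i)^2$. On the open set of those $q\in T_x^*M$ whose trajectory $e^{t\vec H}(q)$ exists for $t\in[0,1]$, put $u^q_i(t):=h^i(e^{t\vec H}(q))$. The maps $q\mapsto u^q\in U$ and $\exp_x:q\mapsto E(u^q)$ are smooth. If $u$ is normal with multiplier $p$, then \eqref{first} gives $u_i=h^i(\psi^p)$ and $\dot\psi^p=\vec H(\psi^p)$, so that $u=u^q$ with $q=\psi^p(0)$. If $u$ is also singular, the chain rule shows that $E(u)$ is a critical value of $\exp_x$. We conclude by Sard's Theorem.
\end{proof}

\subsection{Finite index implies the Goh condition}

Once a chart around $y=E(u)$ is chosen, each $p\in T_y^*M$ defines a quadratic form on $U$,
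\[
p\cdot D_u^2E(v):=\frac{d^2}{d\lambda^2}\Big\vert_{\lambda=0}\,p\cdot E(u+\lambda v).
\]
The \emph{positive index} $\ind_+$ of a quadratic form is the supremum of the dimensions of the subspaces on which it is positive definite. We need the following case of a classical result of Agrachev and Sarychev \cite{as96,as99}. Its proof, a direct computation, is recalled in Appendix~\ref{SECAppendix}.

\begin{proposition}\label{PROPGoh}
If $p\cdot D_uE=0$ and $\ind_+(p\cdot D_u^2E)\leq n$, then the abnormal lift $\psi^p$ satisfies the Goh condition.
\end{proposition}

\section{Proof of Theorem \ref{THM}}\label{SECProof}

We cover $M$ by countably many charts with image $\R^n$. It suffices to consider the end-points lying in one of them, and we identify its domain with $\R^n$. The paths themselves need not stay in this domain. The heart of the proof is the following result, in which the Goh-rank plays no role.

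\begin{proposition}\label{PROPMain}
Let $u$ be a minimizing control which is not normal, with $y:=E(u)\in\R^n$, and let $e\in\R^n$ be a unit vector. If $y\notin\Fall(f,e)\cup\Fall(f,-e)$, then there is a unit covector $p$ such that
\[
p\cdot e=0,\qquad p\cdot D_uE=0,\qquad \ind_+(p\cdot D_u^2E)\leq n .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{PROPMain}]
We write the points of $\R^n$ as $(s,z)\in\R\times\R^{n-1}$. After a rigid motion, $y=0$ and $e=(1,0)$.

\medskip
\noindent\emph{Step 1: Barriers.}
By assumption, there are $K>0$ and sequences $a_k<0<b_k$ tending to $0$ such that
\[
f(s,0)+K|s|>f(0)\qquad\mbox{for } s\in\{a_k,b_k\}.
\]
Since $f$ is continuous, we can choose $r_k\in(0,1/k)$ so small that
\begin{equation}\label{ends}
f(s,z)+K(|s|-r_k)>f(0)\qquad\mbox{for } s\in\{a_k,b_k\},\ |z|\leq r_k .
\end{equation}
Consider the compact cylinders $B_k:=[a_k,b_k]\times\{|z|\leq r_k\}$, which shrink to the origin, and the smooth functions
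\[
\phi_k(s,z):=K\Bigl(\sqrt{s^2+r_k^2}-r_k\Bigr)+\frac{|z|^2}{r_k^2}.
\]
We have $\phi_k\geq0$, $\phi_k(0)=0$ and $|\partial_s\phi_k|\leq K$. Moreover, for $k$ large,
\begin{equation}\label{barrier}
f+\phi_k>f(0)\quad\mbox{on }\partial B_k .
\end{equation}
On the two ends of the cylinder this follows from \eqref{ends}. On its side, $\phi_k\geq1$, while $f>f(0)-1$ for $k$ large.

\medskip
\noindent\emph{Step 2: Penalization.}
We minimize
\[
J_k(v):=C(v)+C(v-u)+\phi_k(E(v))
\]
over the set $E^{-1}(B_k)$, which contains $u$. By (E1), this set is weakly sequentially closed and $J_k$ is weakly sequentially lower semicontinuous on it. Since $J_k\geq C$, minimizing sequences are bounded, so there is a minimizer $u_k$. Let $y_k:=E(u_k)\in B_k$. By (E2),
\[
f(y_k)+\phi_k(y_k)+C(u_k-u)\leq J_k(u_k)\leq J_k(u)=f(0).
\]
This has two consequences. First, $C(u_k-u)\leq f(0)-f(y_k)\to0$, so $u_k\to u$ strongly in $U$. Second, $y_k\notin\partial B_k$ by \eqref{barrier}, so $u_k$ is an unconstrained local minimizer of the smooth function $J_k$. With $p_k:=-d\phi_k(y_k)$, the first and second order conditions at $u_k$ give
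\begin{align}
p_k\cdot D_{u_k}E&=\langle 2u_k-u,\cdot\rangle_{L^2},\label{order1}\\
p_k\cdot D^2_{u_k}E(v)&\leq2\|v\|_{L^2}^2\qquad\forall v\in\Ker(D_{u_k}E).\label{order2}
\end{align}
The Hessian of $\phi_k$ does not appear in \eqref{order2} because it is evaluated on $D_{u_k}E(v)=0$. By Step 1, we also have
\begin{equation}\label{slope}
|p_k\cdot e|\leq K .
\end{equation}

\medskip
\noindent\emph{Step 3: Passing to the limit.}
If a subsequence of $(p_k)$ converged, then \eqref{order1} would show that $u$ is normal. Hence $|p_k|\to\infty$, and we may assume that $p_k/|p_k|$ converges to a unit covector $p$. Dividing \eqref{slope} and \eqref{order1} by $|p_k|$, we obtain $p\cdot e=0$ and $p\cdot D_uE=0$.

Finally, let $V\subset U$ be any subspace of dimension $n+1$. For each $k$ there is a unit vector $v_k\in V\cap\Ker(D_{u_k}E)$, and a subsequence of $(v_k)$ converges to a unit vector $v\in V$. We apply \eqref{order2} to $v_k$, divide by $|p_k|$ and let $k\to\infty$. Since $E$ is of class $C^2$, we get $p\cdot D_u^2E(v)\leq0$. So $p\cdot D^2_uE$ is not positive definite on $V$, which proves the bound on the index.
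\end{proof}

\begin{proof}[Proof of Theorems \ref{THM2} and \ref{THM}]
Let $y\in\R^n$ be the end-point of a singular minimizing path from $x$ of Goh-rank at most $1$. After reparametrization, this path is $\gamma^u$ for a singular minimizing control $u$. By Proposition~\ref{PROPSard}, after discarding a negligible set of points $y$, we may assume that $u$ is not normal.

Let $G$ be the space of those covectors $p$ for which $\psi^p$ is an abnormal lift satisfying the Goh condition. Since $\dim G\leq1$, there is a vector $e_i$ of the canonical basis such that $p\cdot e_i\neq0$ for all $p\in G\setminus\{0\}$. By Proposition~\ref{PROPGoh}, the conclusion of Proposition~\ref{PROPMain} cannot hold for $e=e_i$. Therefore
\[
y\in\bigcup_{j=1}^n\bigl(\Fall(f,e_j)\cup\Fall(f,-e_j)\bigr),
\]
and this set is negligible by Proposition~\ref{PROPBanach}. This proves Theorem~\ref{THM2}.

Under the assumption of Theorem~\ref{THM}, almost every point of $\Abn(x)$ lies in the negligible set of Theorem~\ref{THM2}. Hence $\Abn(x)$ is negligible.
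\end{proof}

\section{Final comments}\label{SECComments}

\subsection{Comparison with the original proof}

The proof in \cite{rifford23} shows that $f$ has a Lipschitz support function from below almost everywhere. For this it needs one auxiliary value function which agrees with $f$ on a set of positive measure, and hence estimates which are uniform near a given control. These come from a quantitative second-order open mapping theorem. The argument also relies on a quantitative Goh condition, on subdifferential calculus, and on a case analysis of Dini derivatives.

None of this is needed above, because Proposition~\ref{PROPMain} concerns $f$ itself at a single point. The penalty may be centered at the very control under study, no constant has to be uniform in that control, and measure theory enters only through Propositions~\ref{PROPBanach} and~\ref{PROPSard}.

\subsection{On higher Goh-ranks}

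The bound on the Goh-rank served only to find a vector $e$ annihilated by no element of the compact set
\[
\Sigma_u:=\bigl\{p \,\vert\, |p|=1,\ p\cdot D_uE=0,\ \ind_+(p\cdot D_u^2E)\leq n\bigr\}.
\]
This is an open condition on $e$, so $e$ can be taken in a fixed countable dense subset of the unit sphere. The same proof therefore shows that, whatever their Goh-rank, the singular minimizing controls $u$ for which $\Sigma_u$ misses some linear hyperplane reach only a negligible subset of the chart. When $\Sigma_u$ meets every hyperplane, for instance when it contains a great circle, our argument gives no information.

\appendix

\section{The second variation and the Goh condition}\label{SECAppendix}

The argument below is the usual one, based on small fast loops; compare \cite[Chapter 20]{as04}, \cite[Chapter 12]{abb} and \cite[Chapter 2]{riffordbook}.

\begin{proof}[Proof of Proposition \ref{PROPGoh}]
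Let $Y^i_t:=(P_t)_*X^i$. These vector fields and their space derivatives are jointly continuous in time and space. Fix $v\in U$. The curve $\zeta(t):=P_t(\gamma^{u+\lambda v}(t))$ satisfies
\[
\dot\zeta(t)=\lambda\sum_j v_j(t)Y^j_t(\zeta(t)),\qquad\zeta(0)=y,\qquad\zeta(1)=E(u+\lambda v).
\]
For $\lambda$ small it stays in the chart, and
\[
\zeta(t)=y+\lambda\int_0^t\sum_i v_i(s)Y^i_s(y)\,ds+O(\lambda^2)
\]
uniformly in $t$. Substituting this expansion in the differential equation and collecting the terms in $\lambda^2$, we find
\[
Q(v):=p\cdot D_u^2E(v)=2\sum_{i,j}\int_0^1\!\!\int_0^t\kappa_{ij}(s,t)\,v_i(s)v_j(t)\,ds\,dt ,
\]
where the functions $\kappa_{ij}(s,t):=p\cdot D_yY^j_t\bigl(Y^i_s(y)\bigr)$ are continuous. Since push-forwards preserve brackets,
\[
\beta_{ij}(\tau):=\kappa_{ij}(\tau,\tau)-\kappa_{ji}(\tau,\tau)
=p\cdot[Y^i_\tau,Y^j_\tau](y)=\psi^p(\tau)\cdot[X^i,X^j](\gamma^u(\tau)).
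\]
The $X^i$ generate $\Delta$ and $\psi^p$ annihilates $\Delta$, so \eqref{Goh} amounts to the vanishing of all the $\beta_{ij}$. Suppose that it fails. By continuity and antisymmetry we may assume, after renumbering, that $\beta_{12}(\tau)>0$ for some $\tau\in[0,1)$.

For $a\in\R^{n+1}$, define $w:[0,2\pi]\to\R^N$ by
\[
w_1(t):=\sum_{l=1}^{n+1}a_l\cos(lt),\qquad w_2(t):=\sum_{l=1}^{n+1}a_l\sin(lt),\qquad w_i:=0\quad(i>2).
\]
The primitives $W_i(t):=\int_0^tw_i$ vanish at $0$ and $2\pi$, and we have
\[
\int_0^{2\pi}W_iw_i=0,\qquad\int_0^{2\pi}W_1w_2=-\int_0^{2\pi}W_2w_1=\pi\sum_{l=1}^{n+1}\frac{a_l^2}{l}.
\]
For $\epsilon>0$ small, let $v^{a,\epsilon}(t):=\epsilon^{-1}w((t-\tau)/\epsilon)$ on $[\tau,\tau+2\pi\epsilon]$, and $v^{a,\epsilon}(t):=0$ elsewhere. A change of variables gives
\[
Q(v^{a,\epsilon})=2\sum_{i,j}\int_0^{2\pi}\!\!\int_0^t\kappa_{ij}(\tau+\epsilon s,\tau+\epsilon t)\,w_i(s)w_j(t)\,ds\,dt .
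\]
As $\epsilon\to0$ this converges, uniformly for $|a|=1$, to
\[
2\sum_{i,j}\kappa_{ij}(\tau,\tau)\int_0^{2\pi}W_iw_j=2\pi\beta_{12}(\tau)\sum_{l=1}^{n+1}\frac{a_l^2}{l}.
\]
So, for $\epsilon$ small, $Q$ is positive definite on the space $\{v^{a,\epsilon}\,\vert\,a\in\R^{n+1}\}$, which has dimension $n+1$. This contradicts $\ind_+(Q)\leq n$.
\end{proof}

\end{document}
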